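\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M_K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathfrak B}

\title{Uniqueness of continuous rings over a Choquet simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the completions, taken uniformly over all pseudo-rank functions, of ultramatricial algebras with no finite dimensional quotients. This extends the uniqueness of von Neumann's continuous ring from one rank function to an arbitrary metrisable Choquet simplex of them. We also give a local-to-global criterion for recognising these completions among those of regular algebras.
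\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Von Neumann's continuous ring $\M$ over a field $K$ is the completion of
\[
U:=\varinjlim M_{2^k}(K)
\]
in the normalised rank metric. It plays the part in ring theory that the hyperfinite II$_1$ factor plays in operator algebras, and it is similarly indifferent to the way it is built. Von Neumann showed that any other tower of matrix algebras of unbounded size gives the same ring (see \cite{Ha68}). The definitive result for a single rank function is due to Ara and Claramunt \cite{AC18}. Call an algebra \emph{matricial} if it is a finite product of matrix algebras over $K$, and \emph{ultramatricial} if it is the union of an increasing sequence of unital matricial subalgebras. Then the completion of an ultramatricial algebra at any non-discrete extremal pseudo-rank function is $\M$. See \cite{Ji26} for recent work on rank completions of Bratteli systems.

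A regular ring $R$ usually has many pseudo-rank functions. They form a Choquet simplex $\PP(R)$, and every metrisable simplex occurs for an ultramatricial algebra \cite{Go77}. The metric which sees all of them comes from
\[
N^*(a):=\sup_{N\in\PP(R)}N(a).
\]
Rings complete in this metric were studied by Goodearl \cite{Go82} and by Burgess and Handelman \cite{BH82}, whose work describes their ordered $K_0$-groups. This leaves the uniqueness problem: how much of an ultramatricial algebra survives in its $N^*$-completion? The Ara--Claramunt theorem identifies the fibres over the extreme points of $\PP(R)$, but not how they fit together. We show that only the simplex survives.

\begin{introtheorem}\label{ThmA}
Let $A$ and $A'$ be ultramatricial $K$-algebras with no non-zero finite dimensional quotients. Their $N^*$-completions are isomorphic as rings if and only if $\PP(A)$ and $\PP(A')$ are affinely homeomorphic. Every affine homeomorphism $\PP(A')\to\PP(A)$ is induced by a $K$-algebra isomorphism of the completions.
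\end{introtheorem}

Thus each metrisable Choquet simplex $X$ has its own continuous ring $\M(X)$, with $\M$ corresponding to a point. No simplicity assumption is made, and the extreme boundary $\partial_eX$ need not be compact.

\medskip

Our second aim is to recognise $\M(X)$ when no finite dimensional approximations are given in advance. Let $R$ be a regular $K$-algebra of countable dimension, and let $X$ be a non-empty metrisable closed face of $\PP(R)$. Write $R_X$ for the completion of $R$ with respect to $|a|_X:=\sup_{N\in X}N(a)$. We call $(R,X)$ \emph{$\M$-fibred} if the completion of $R$ at every $N\in\partial_eX$ is isomorphic to $\M$ as a $K$-algebra. This is necessary for $R_X$ to be a copy of $\M(X)$. What must be added is a supply of approximately central idempotents. The terms in the next theorem are defined in Section~\ref{S2}.

\begin{introtheorem}\label{ThmB}
For an $\M$-fibred pair $(R,X)$, the following are equivalent:
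\begin{enumerate}[\rm(i)]
\item $(R,X)$ has uniform property $\Gamma$;
\item $(R,X)$ is McDuff;
\item $(R,X)$ is hyperfinite;
\item there is a $K$-algebra isomorphism $R_X\cong\M(X)$ inducing the identity on $X$.
\end{enumerate}
\end{introtheorem}

Condition (ii) can always be arranged by taking a tensor product. Restriction identifies $\PP(R\otimes U)$ with $\PP(R)$.

\begin{introcorollary}\label{CorC}
If $(R,X)$ is $\M$-fibred, then $(R\otimes U)_X\cong\M(X)$.
\end{introcorollary}

For many simplices no such stabilisation is needed. A metrisable space is \emph{countable dimensional} if it is a countable union of zero dimensional subspaces. This includes all finite dimensional compact metrisable spaces.

\begin{introtheorem}\label{ThmD}
Let $(R,X)$ be $\M$-fibred, with $\partial_eX$ compact and countable dimensional. Then $R_X\cong\M(X)$.
\end{introtheorem}

These results have counterparts for the uniform $2$-norm on $\mathrm C^*$-algebras, and we borrow ideas from that theory. Uniform property $\Gamma$, and its use for gluing local solutions along approximately central partitions of unity, are due to Castillejos, Evington, Tikuisis, White and Winter \cite{CETWW}. The classification of tracially complete $\mathrm C^*$-algebras, and the use of constant weights found by a Hahn--Banach argument, are in \cite{CCEGSTW}. Theorem~\ref{ThmD} is modelled on the finite dimensional boundary theorems of \cite{KR14,Sa12,TWW15,Oz13}. None of these results applies directly. Our algebras have no involution or functional calculus, the field is arbitrary, and convex combinations of elements do not average their ranks.

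We have not been able to decide whether the conditions of Theorem~\ref{ThmB} hold for every $\M$-fibred pair. The corresponding statement for amenable tracially complete $\mathrm C^*$-algebras with real rank zero and classification of projections was recently proved in \cite{EHSSTW}. Theorem~\ref{ThmA} does not depend on this question.

\section*{\sc From fibres to uniform approximations}

\noindent
The error in an approximate solution to a finite system of equations in $R$ is a continuous affine function on $X$. Suppose that at each extreme point some solution has error less than $\delta$. We obtain a single solution with error less than $\delta$ everywhere in two steps.
\begin{enumerate}[(1)]
\item A point $N\in X$ is represented by a measure on $\partial_eX$. Mutually singular parts of this measure are almost separated by idempotents, thanks to Riesz refinement for projective modules. Gluing along these idempotents gives a solution at $N$.
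\item By convexity, some average of finitely many error functions is less than $\delta$ on all of $X$. Uniform property $\Gamma$ realises this average as the error of one solution.
\end{enumerate}
Only the second step needs a hypothesis. Applying the procedure to linear algebra in $M_d(K)$ gives existence and uniqueness theorems for maps from matricial algebras into $R$. The classification then follows from an approximate intertwining in the style of Elliott \cite{El93}.

\section{Preliminaries}\label{S1}

\noindent
The field $K$ is fixed. Algebras are unital unless stated otherwise, but homomorphisms need not be. A \emph{partition of unity} is a finite family of pairwise orthogonal idempotents with sum $1$. For a matricial algebra $B$, we write $\B$ for a basis of matrix units and $z_1,\dots,z_J$ for the minimal central idempotents.

\subsection{Pseudo-rank functions}
A ring $R$ is \emph{regular} if $a\in aRa$ for each $a\in R$. A \emph{pseudo-rank function} on $R$ is a map $N:R\to[0,1]$ with $N(1)=1$ and $N(ab)\le\min\{N(a),N(b)\}$ which is additive on orthogonal idempotents. We use the following facts from \cite[Chapters 1, 2, 16, 17 and 19]{Go91}.

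Finitely generated one-sided ideals of $R$ are generated by idempotents. The monoid $V(R)$ of isomorphism classes of finitely generated projective modules has the Riesz refinement property. Pseudo-rank functions are subadditive, and they correspond exactly to the additive maps $V(R)\to[0,\infty)$ taking $[R]$ to $1$. With the topology of pointwise convergence they form a Choquet simplex $\PP(R)$. For non-empty $X\subseteq\PP(R)$, the Hausdorff completion $R_X$ for the pseudometric $|a-b|_X$ is again regular, and each $N\in X$ extends to it by continuity. We write $R_N$ when $X=\{N\}$.

Subadditivity gives
\begin{equation}\label{eq:product}
N(ab-a'b')\le N(a-a')+N(b-b').
\end{equation}
Also $N(\lambda a)\le N(a)$ for $\lambda\in K$. So if two linear maps on $B$ differ by rank at most $t$ on $\B$, they differ by rank at most $t\dim B$ on all of $B$. For a partition of unity $(p_i)$ we have $N(\sum_ip_ix_ip_i)=\sum_iN(p_ix_ip_i)$, and hence
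\begin{equation}\label{eq:additive}
\Big|N\big(\textstyle\sum_ip_ix_i\big)-\sum_iN(p_ix_i)\Big|\le2\sum_iN([p_i,x_i]).
\end{equation}

\subsection{Partitions of unity}
Let $R$ be regular and let $X$ be a metrisable closed face of $\PP(R)$. Then $X$ is a Choquet simplex. Write $\cone(X)$ for the non-negative multiples of its elements, and $\Aff(X)$ for the continuous real affine functions on $X$. By Choquet's theorem, the barycentre map is an order isomorphism from the finite positive measures on $\partial_eX$ onto $\cone(X)$; see \cite{Al71}.

\begin{lemma}\label{lem:Riesz}
Given $\omega_1,\dots,\omega_k\in\cone(X)$, there is $\omega\in\cone(X)$ such that $\omega-\omega_i\in\cone(X)$ for all $i$, and
\[
\omega(1)=\sup\big\{\textstyle\sum_i\omega_i(p_i):(p_i)_{i=1}^k\text{ a partition of unity in }R\big\}.
\]
\end{lemma}

\begin{proof}
For $x\in V(R)$, set $\omega(x):=\sup\{\sum_i\omega_i(x_i):x=\sum_ix_i\}$. This is superadditive, and refinement makes it subadditive. Since $\omega_i\le\omega\le\sum_l\omega_l$, each of $\omega$, $\omega-\omega_i$ and $\sum_l\omega_l-\omega$ is a non-negative multiple of a pseudo-rank function. They lie in $\cone(X)$ because $X$ is a face. Finally, decompositions of $[R]$ in $V(R)$ are realised by partitions of unity.
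\end{proof}

\begin{lemma}\label{lem:partitions}
Let $\eta>0$.
\begin{enumerate}[\rm(i)]
\item If $\omega_1,\dots,\omega_k\in\cone(X)$ are represented by mutually singular measures on $\partial_eX$, there is a partition of unity $(p_i)_{i=1}^k$ with $\sum_i\omega_i(1-p_i)<\eta$.
\item If $f_0,\dots,f_J\in\Aff(X)$ are non-negative and sum to $1$, there are partitions of unity $(e_j^{(l)})_{j=0}^J$, for $l=1,\dots,n$, with
\[
\big|f_j(N)-\tfrac1n\textstyle\sum_lN(e_j^{(l)})\big|<\eta,\quad N\in X,\ j=0,\dots,J.
\]
\item If $\partial_eX$ is compact and $C,C'\subseteq\partial_eX$ are disjoint and closed, there is an idempotent $c\in R$ with $N(1-c)<\eta$ on $C$ and $N(c)<\eta$ on $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure representing the $\omega$ of Lemma~\ref{lem:Riesz} dominates each of the given measures, so it dominates their sum. Thus $\omega(1)\ge\sum_i\omega_i(1)$.

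(ii) It suffices to show that $(f_j)_j$ lies in the closed convex hull of the tuples $(N\mapsto N(e_j))_j$ coming from partitions of unity. If not, Hahn--Banach gives $\omega_0,\dots,\omega_J\in\Aff(X)^*=\cone(X)-\cone(X)$ with
\[
\textstyle\sum_j\omega_j(f_j)>\sup_{(e_j)}\sum_j\omega_j(e_j).
\]
Adding one element of $\cone(X)$ to every $\omega_j$ changes both sides equally, so we may take $\omega_j\in\cone(X)$. With $\omega$ as in Lemma~\ref{lem:Riesz}, the left side is at most $\sum_j\omega(f_j)=\omega(1)$. This is the right side, a contradiction.

(iii) As $\partial_eX$ is compact, there is an affine continuous $f:X\to[0,1]$ equal to $1$ on $C$ and $0$ on $C'$. By (ii), choose idempotents $e_1,\dots,e_n$ whose average rank is within $\eta/2$ of $f$. A common refinement of the decompositions $[R]=[e_lR]+[(1-e_l)R]$ gives a partition of unity $(g_\sigma)_{\sigma\subseteq\{1,\dots,n\}}$ with $[e_lR]=\sum_{\sigma\ni l}[g_\sigma R]$. Put $c:=\sum_{|\sigma|>n/2}g_\sigma$. Then
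\[
N(c)\le\tfrac2n\textstyle\sum_lN(e_l)\quad\text{and}\quad N(1-c)\le\tfrac2n\sum_lN(1-e_l).\qedhere
\]
\end{proof}

\subsection{Stability}
Approximate matrix units in a regular ring can be corrected for all pseudo-rank functions at once. Statements of this kind are standard for a single rank function; cf.\ \cite{AC18}.

\begin{lemma}\label{lem:stability}
Let $R$ be a regular algebra, $B$ a matricial algebra and $\xi:B\to R$ a linear map. There is a homomorphism $\theta:B\to R$ such that, for all $N\in\PP(R)$ and $b\in B$,
\[
N(\theta(b)-\xi(b))\le(1+\dim B)\sum_{u,v\in\B}N\big(\xi(u)\xi(v)-\xi(uv)\big).
\]
\end{lemma}

\begin{proof}
Consider the elements $d_{u,v}:=\xi(u)\xi(v)-\xi(uv)$ and $d_{u,v}\xi(w)$, for $u,v,w\in\B$. They generate a left ideal $R(1-e)$ with $e$ idempotent, and $N(1-e)$ is at most the right side of the stated inequality. Their common right annihilator is $eR$.

For $r\in eR$ we have $\xi(b')\xi(b)r=\xi(b'b)r$ for all $b,b'\in B$. It follows that $\xi(b)r$ is killed by both $d_{u,v}$ and $d_{u,v}\xi(w)$. Thus $\xi(b)e=e\xi(b)e$, and $\theta(b):=\xi(b)e$ is a homomorphism. Finally, $\xi(b)-\theta(b)=\xi(b)(1-e)$.
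\end{proof}

\subsection{The models}\label{par:models}
Every metrisable Choquet simplex $X$ is $\PP(A_0)$ for some ultramatricial $K$-algebra $A_0$ \cite{Go77}. Then $A:=A_0\otimes U$ has the same simplex and no non-zero finite dimensional quotients. We fix such a choice and define $\M(X):=A_X$.

The next lemma shows that $X$ can be recovered from the ring $\M(X)$. It is a special case of results in \cite{BH82}, and has a short direct proof.

\begin{lemma}\label{lem:intrinsic}
With $A=A_0\otimes U$ and $X=\PP(A)$, every pseudo-rank function on $A_X$ is the continuous extension of an element of $X$.
\end{lemma}

\begin{proof}
Suppose first that $a,g\in A$ satisfy $N(a)<N(g)$ for all $N\in X$. Then in some matricial stage of $A$, the rank of $a$ is at most that of $g$ in every block. Otherwise, a cluster point of the normalised ranks of offending blocks would contradict the assumption. Hence $a\in\{xgy:x,y\in A\}$.

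Let $M\in\PP(A_X)$, let $\delta$ be a negative power of $2$, and let $s\in A_X$ satisfy $|s|_X<\delta/2$. Write $s=\sum_{k\ge1}a_k$ with $a_k\in A$ and $|a_k|_X<2^{-k}\delta$. Choose an idempotent $g\in U$ of rank $\delta$, and pairwise orthogonal idempotents $g_k\in gUg$ of rank $2^{-k}\delta$. By the first paragraph, $a_k=x_ky_k$ with $x_k\in Ag_k$ and $y_k\in g_kA$. The series $x=\sum_kx_k$ and $y=\sum_ky_k$ converge in $A_X$, and $s=xgy$. So $M(s)\le M(g)=\delta$. Therefore $M$ is continuous, and is determined by $M|_A\in X$.
\end{proof}

\subsection{Fibres}\label{par:fibres}
Taking $A_0=K$ shows that $\M$ has only one pseudo-rank function. So when $(R,X)$ is $\M$-fibred and $N\in\partial_eX$, the isomorphism $R_N\cong\M$ preserves rank. Both the image of $R$ and the union of the algebras $M_d(K)$, for $d$ a power of $2$, are then dense in $\M$. By Lemma~\ref{lem:stability}, a homomorphism from a matricial algebra $B$ into $R$ can be approximated at $N$, uniformly on $B$, by homomorphisms into $M_d(K)$ with $d$ large. The same holds in the other direction.

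We need the theorem of Ara and Claramunt \cite{AC18}: if $A$ is an ultramatricial $K$-algebra and $N\in\partial_e\PP(A)$ is non-discrete, then $A_N\cong\M$ as $K$-algebras. A discrete $N$ takes only finitely many values, and then $A/\ker N$ is finite dimensional. Consequently $(A,\PP(A))$ is $\M$-fibred whenever $A$ has no non-zero finite dimensional quotients. Here $\PP(A)$ is metrisable, being the inverse limit of a sequence of finite dimensional simplices.

\section{Uniform property $\Gamma$ for regular algebras}\label{S2}

\noindent
From now on, $R$ is a regular $K$-algebra of countable dimension and $X$ is a non-empty metrisable closed face of $\PP(R)$. The first two definitions below are rank analogues of those used for traces in \cite{CETWW,CCEGSTW}.

\begin{definition}\label{def:gamma}
In each of the following, the condition is required for all finite sets $F\subseteq R$, all $\epsilon>0$ and, where it appears, all $n\in\mathbb N$.
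\begin{enumerate}[(i)]
\item $(R,X)$ has \emph{uniform property $\Gamma$} if there is a partition of unity $p_1,\dots,p_n$ with
\[
|[p_i,a]|_X<\epsilon\quad\text{and}\quad\big|N(p_ia)-\tfrac1nN(a)\big|<\epsilon
\]
for all $a\in F$, $N\in X$ and $i=1,\dots,n$.
\item $(R,X)$ is \emph{McDuff} if there is a homomorphism $\chi:M_n(K)\to R$ with $|1-\chi(1)|_X<\epsilon$ and $|[\chi(u),a]|_X<\epsilon$ for all matrix units $u$ and all $a\in F$.
\item $(R,X)$ is \emph{hyperfinite} if there are a matricial algebra $B$, a homomorphism $\theta:B\to R$ and elements $b_a\in B$ with $|a-\theta(b_a)|_X<\epsilon$ for $a\in F$. We then write $F\subseteq_\epsilon\theta(B)$.
\end{enumerate}
\end{definition}

In (iii) we can make $\theta$ unital, by adding a summand $K$ to $B$ and sending its unit to $1-\theta(1)$.

\begin{proposition}\label{prop:McDuffGamma}
If $(R,X)$ is McDuff, then it has uniform property $\Gamma$.
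\end{proposition}

\begin{proof}
Take $\chi$ as in Definition~\ref{def:gamma}(ii) with tolerance $t$. Put $p_i:=\chi(e_{ii})$ for $i>1$, and $p_1:=1-\sum_{i>1}p_i$. Then $|p_1-\chi(e_{11})|_X<t$. For $a\in F$,
\[
\chi(e_{il})\chi(e_{ll})a\chi(e_{li})=\chi(e_{ii})a+\chi(e_{il})[a,\chi(e_{li})],
\]
so the numbers $N(p_ia)$ differ from one another by $O(t)$. By \eqref{eq:additive}, their sum is $N(a)+O(t)$. The implied constants depend only on $n$, so it suffices to take $t$ small.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $(R,X)$ be hyperfinite. Let $\phi_i:B_i\to R$ be finitely many homomorphisms from matricial algebras, let $F\subseteq R$ be finite, and let $\eta>0$. There are a matricial algebra $B'$, a unital homomorphism $\theta:B'\to R$ and homomorphisms $\gamma_i:B_i\to B'$ such that $F\subseteq_\eta\theta(B')$ and
\[
|\theta\gamma_i(b)-\phi_i(b)|_X<\eta,\quad b\in B_i.
\]
\end{lemma}

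\begin{proof}
Choose a unital $\theta$ whose image contains $F$ and the images of all matrix units to within $t$. This gives linear maps $\xi_i:B_i\to B'$ with $\theta\xi_i$ within $t$ of $\phi_i$ on matrix units. By \eqref{eq:product}, the multiplicative defects of $\xi_i$ on matrix units have rank at most $3t$ for every $N\circ\theta\in\PP(B')$ with $N\in X$. Apply Lemma~\ref{lem:stability} in $B'$, and take $t$ small compared with $\eta$ and the dimensions of the $B_i$.
\end{proof}

\section{Gluing over the simplex}\label{S3}

\noindent
For a tuple $d=(d_1,\dots,d_r)\in R^r$ and $p\in R$, write $N(d):=\sum_jN(d_j)$ and $pd:=(pd_1,\dots,pd_r)$. We think of $d$ as the list of errors in an approximate solution to some problem. The function $N\mapsto N(d)$ is continuous and affine.

\begin{definition}\label{def:gluable}
A set $\D\subseteq R^r$ is \emph{gluable} if, for any $d^{(1)},\dots,d^{(k)}\in\D$, not necessarily distinct, there are a finite set $S\subseteq R$ and a constant $C$ with the following property. For every partition of unity $p_1,\dots,p_k$ there is $d\in\D$ such that
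\begin{equation}\label{eq:gluable}
N(d)\le\sum_iN(p_id^{(i)})+C\sum_i\sum_{s\in S}N([p_i,s]),\quad N\in\PP(R).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:examples}
The following sets are gluable.
\begin{enumerate}[\rm(i)]
\item The set of tuples $(h_1(y),\dots,h_r(y))$ with $y\in R^m$, where $h_1,\dots,h_r$ are fixed non-commutative polynomials with coefficients in $R$.
\item The set of tuples $(a-\theta(b_a))_{a\in F}$, where $F\subseteq R$ is a fixed finite set, $\theta:B\to R$ is any homomorphism from any matricial algebra, and $b_a\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $d^{(i)}$ comes from $y^{(i)}$. Let $S$ consist of the coefficients of the $h_j$ and the entries of the $y^{(i)}$, and put $y:=\sum_ip_iy^{(i)}$. Expand $h_j(y)$ and move all the idempotents to the left. The result is $\sum_ip_ih_j(y^{(i)})$ plus a bounded number of terms, each having some $[p_i,s]$ as a factor. The bound depends only on $h_j$ and $k$.

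(ii) Suppose $d^{(i)}$ comes from $\theta_i:B_i\to R$ and elements $b_{i,a}$. Let $S$ consist of the images of the matrix units. Put $B:=\prod_iB_i$, $b_a:=(b_{i,a})_i$ and $\xi((b_i)_i):=\sum_ip_i\theta_i(b_i)$. For matrix units $u\in B_i$ and $v\in B_l$,
\[
\xi(u)\xi(v)-\xi(uv)=p_i[\theta_i(u),p_l]\theta_l(v).
\]
Also $a-\xi(b_a)=\sum_ip_i(a-\theta_i(b_{i,a}))$. Replacing $\xi$ by the homomorphism from Lemma~\ref{lem:stability} gives \eqref{eq:gluable}.
\end{proof}

The first step of the gluing procedure needs no assumption on central idempotents.

\begin{proposition}\label{prop:pointwise}
Let $\D\subseteq R^r$ be gluable and let $\delta>0$. Suppose that for each $N\in\partial_eX$ there is $d\in\D$ with $N(d)<\delta$. Then the same is true for each $N\in X$.
\end{proposition}

\begin{proof}
Let $\mu$ be the probability measure on $\partial_eX$ representing $N\in X$. By the Lindel\"of property, there are $d^{(1)},d^{(2)},\dots\in\D$ and a Borel partition $E_1,E_2,\dots$ of $\partial_eX$ such that $N'(d^{(i)})<\delta$ for $N'\in E_i$. Hence
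\[
\sum_i\int_{E_i}N'(d^{(i)})\,d\mu(N')<\delta.
\]
All the integrands are bounded by $r$. So for large $k$, we can absorb $\bigcup_{i>k}E_i$ into $E_k$ and keep this strict inequality. Let $\omega_i\in\cone(X)$ be the barycentre of $\mu|_{E_i}$, for $i=1,\dots,k$. Then $N=\sum_i\omega_i$ and $\sum_i\omega_i(d^{(i)})<\delta$.

Take $S$ and $C$ as in Definition~\ref{def:gluable}. For $\eta>0$, Lemma~\ref{lem:partitions}(i) gives a partition of unity with $\omega_i(1-p_i)<\eta$ for all $i$. In particular $\omega_l(p_i)<\eta$ when $l\ne i$. Consequently
\[
N([p_i,s])\le2k\eta\quad\text{and}\quad N(p_id^{(i)})\le\omega_i(d^{(i)})+kr\eta.
\]
When $\eta$ is small, the element $d$ in \eqref{eq:gluable} satisfies $N(d)<\delta$.
\end{proof}

\begin{theorem}[Local-to-global principle]\label{thm:transfer}
Suppose $(R,X)$ has uniform property $\Gamma$. Let $\D$ be gluable and let $\delta>0$. If for each $N\in\partial_eX$ there is $d\in\D$ with $N(d)<\delta$, then there is a single $d\in\D$ with $N(d)<\delta$ for all $N\in X$.
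\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pointwise} and compactness, there are $d^{(1)},\dots,d^{(k)}\in\D$ with $\min_iN(d^{(i)})<\delta$ for all $N\in X$. The compact convex set $\{(N(d^{(i)}))_{i=1}^k:N\in X\}$ is therefore disjoint from $[\delta,\infty)^k$. Separating the two gives a probability vector $(t_i)$ with $\sup_{N\in X}\sum_it_iN(d^{(i)})<\delta$. We may take the $t_i$ rational. After repeating and relabelling the $d^{(i)}$, we have
\[
\sup_{N\in X}\frac1n\sum_{i=1}^nN(d^{(i)})<\delta.
\]
Take $S$ and $C$ for this list. Apply uniform property $\Gamma$ to the finite set consisting of $S$ and the entries of the $d^{(i)}$. As the tolerance tends to zero, the right side of \eqref{eq:gluable} tends to $\frac1n\sum_iN(d^{(i)})$ uniformly on $X$.
\end{proof}

We can now prove the equivalence of the first three conditions in Theorem~\ref{ThmB}.

\begin{theorem}\label{thm:structure}
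For an $\M$-fibred pair $(R,X)$, uniform property $\Gamma$, the McDuff property and hyperfiniteness are equivalent.
\end{theorem}

\begin{proof}
Suppose $(R,X)$ has uniform property $\Gamma$. By Paragraph~\ref{par:fibres}, the set in Lemma~\ref{lem:examples}(ii) contains tuples of arbitrarily small rank at any given extreme point. So $(R,X)$ is hyperfinite by Theorem~\ref{thm:transfer}. In view of Proposition~\ref{prop:McDuffGamma}, it remains to show that hyperfiniteness implies the McDuff property.

Fix $n$, $F$ and $\eta>0$. Choose $\phi:B\to R$ with $F\subseteq_\eta\phi(B)$, and a power $d$ of $2$ with $d>n(1+\dim B)/\eta$. The relations for a unital system of $d\times d$ matrix units can be solved in $\M$, so they can be solved to any accuracy in $R$ at each extreme point. Proposition~\ref{prop:pointwise} gives approximate solutions at every point of $X$. By Lemma~\ref{lem:stability} and compactness, there are homomorphisms $\chi_1,\dots,\chi_k:M_d(K)\to R$ with
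\[
\min_iN(1-\chi_i(1))<\eta,\quad N\in X.
\]

Use Lemma~\ref{lem:factor} to find a unital $\theta:B'\to R$, and homomorphisms $\gamma:B\to B'$ and $\gamma_i:M_d(K)\to B'$, such that $\theta\gamma$ and $\theta\gamma_i$ are within $\eta$ of $\phi$ and $\chi_i$. Let $q\in B'$ be the unit of the sum of the blocks of size less than $d$. Then $q\gamma_i(1)=0$ for each $i$, and so $|\theta(q)|_X<2\eta$.

Consider any other block of $B'$ as the endomorphisms of a vector space on which $B$ acts through $\gamma$. Round each multiplicity, including that of the zero representation, down to a multiple of $n$. This discards at most $n(1+\dim B)$ dimensions, which is a proportion less than $\eta$. What remains carries an action of $M_n(K)$ commuting with $B$. We obtain a homomorphism $\chi:M_n(K)\to B'$ whose image commutes with $\gamma(B)$, with $|1-\theta\chi(1)|_X<3\eta$. Each $a\in F$ is within $2\eta$ of $\theta\gamma(B)$, so $|[\theta\chi(u),a]|_X<4\eta$ for all $u$.
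\end{proof}

\section{Classification of maps from matricial algebras}\label{S4}

\noindent
Throughout this section $(R,X)$ is $\M$-fibred and hyperfinite, so it has uniform property $\Gamma$. Let $B=\prod_{j=1}^JM_{d_j}(K)$. A homomorphism $\phi:B\to R$ satisfies
\begin{equation}\label{eq:rankformula}
N(\phi(b))=\sum_{j=1}^J\frac{\operatorname{rank}(b_j)}{d_j}\,N(\phi(z_j)),\quad b=(b_j)_j\in B.
\end{equation}
We show that the functions $N\mapsto N(\phi(z_j))$ approximately classify $\phi$.

\begin{proposition}[Existence]\label{prop:existence}
Let $f_1,\dots,f_J\in\Aff(X)$ be non-negative with $\sum_jf_j\le1$, and let $\eta>0$. There is a homomorphism $\psi:B\to R$ with $|N(\psi(z_j))-f_j(N)|<3\eta$ for all $j$ and all $N\in X$.
\end{proposition}

\begin{proof}
Put $f_0:=1-\sum_{j\ge1}f_j$, and take partitions of unity $(e_j^{(l)})_j$, for $l=1,\dots,n$, as in Lemma~\ref{lem:partitions}(ii). Let $p_1,\dots,p_n$ come from uniform property $\Gamma$ applied to the $e_j^{(l)}$ with tolerance $t$. The linear map $K^J\to R$ given by $z_j\mapsto\sum_lp_le_j^{(l)}$ has multiplicative defects of rank $O(t)$. By \eqref{eq:additive}, the image of $z_j$ has rank $\frac1n\sum_lN(e_j^{(l)})+O(t)$. For small $t$, Lemma~\ref{lem:stability} therefore gives pairwise orthogonal idempotents $e_1,\dots,e_J\in R$ with
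\[
|N(e_j)-f_j(N)|<2\eta,\quad N\in X.
\]

Now consider the following polynomial equations in the values on $\B$ of a linear map $\xi:B\to R$:
\[
\xi(u)\xi(v)=\xi(uv)\quad(u,v\in\B),\qquad\xi(z_j)=e_j\quad(j=1,\dots,J).
\]
At an extreme point, approximate the $e_j$ by orthogonal idempotents in $M_d(K)$ with $d$ large. After discarding fewer than $d_j$ dimensions, the $j$th of these is the unit of a copy of $M_{d_j}(K)$ or is zero. So the equations can be solved to any accuracy at each extreme point. By Theorem~\ref{thm:transfer}, they can be solved to any accuracy uniformly on $X$. Lemma~\ref{lem:stability} then gives a homomorphism $\psi$ with $|\psi(z_j)-e_j|_X<\eta$.
\end{proof}

For the intertwining argument it is essential that the next estimate holds on all of $B$, with no dependence on $\dim B$.

\begin{proposition}[Uniqueness]\label{prop:uniqueness}
Let $\phi,\psi:B\to R$ be homomorphisms, and suppose that
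\[
\delta_0:=\sup_{N\in X}\sum_j\big|N(\phi(z_j))-N(\psi(z_j))\big|<\delta.
\]
Then there is an invertible $w\in R$ with $|w\phi(b)w^{-1}-\psi(b)|_X<\delta$ for all $b\in B$.
\end{proposition}

\begin{proof}
Put $\eta:=(\delta-\delta_0)/10$ and choose an integer $L>(\delta_0+\eta)/\eta$. For $x,y,q\in R$, let $d(x,y,q)$ be the tuple consisting of $q$, together with $L$ copies of each of
\begin{equation}\label{eq:intertwiner}
xy-1\quad\text{and}\quad\big(x\phi(u)-\psi(u)x\big)(1-q),\quad u\in\B.
\end{equation}
These tuples form a gluable set by Lemma~\ref{lem:examples}(i).

Fix $N\in\partial_eX$. Approximate $\phi$ and $\psi$ at $N$, to within $t$, by homomorphisms $\phi_0,\psi_0:B\to M_d(K)$. Compare the multiplicities in these two representations, including the multiplicities of the zero representation. They have isomorphic subrepresentations of codimension at most $(\delta_0+2Jt)d$. Extend an isomorphism between these to an invertible matrix $x$, and put $y:=x^{-1}$. Let $1-q$ be an idempotent whose range is the subrepresentation of $\phi_0$. The expressions \eqref{eq:intertwiner} vanish when $\phi_0,\psi_0$ replace $\phi,\psi$, and $q$ has normalised rank at most $\delta_0+2Jt$. Taking $t$ small and approximating $x,y,q$ by elements of $R$, we get $N(d(x,y,q))<\delta_0+\eta$.

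By Theorem~\ref{thm:transfer}, one choice of $x,y,q\in R$ satisfies this inequality for every $N\in X$. Then $N(q)<\delta_0+\eta$, and the ranks of the elements \eqref{eq:intertwiner} have sum less than $\eta$. Hence
\begin{equation}\label{eq:almost}
N(x)>1-\eta\quad\text{and}\quad N\big(x\phi(b)-\psi(b)x\big)<\delta_0+2\eta
\end{equation}
for all $N\in X$ and $b\in B$.

It remains to make $x$ invertible. Choose a unital homomorphism $\theta:B'\to R$ from a matricial algebra, and $c\in B'$ with $|x-\theta(c)|_X<\eta$. There is an invertible $c'\in B'$ such that, in each block, the rank of $c'-c$ equals the nullity of $c$. By \eqref{eq:rankformula},
\[
N(\theta(c'-c))=1-N(\theta(c))<2\eta,\quad N\in X.
\]
So $w:=\theta(c')$ is invertible and $|w-x|_X<3\eta$. Now \eqref{eq:almost} gives $|w\phi(b)-\psi(b)w|_X\le\delta_0+8\eta<\delta$. Multiplication by $w^{-1}$ does not change ranks.
\end{proof}

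\section{Uniqueness of the completions}\label{S5}

\begin{theorem}\label{thm:classification}
Let $(R,X)$ and $(S,Y)$ be hyperfinite $\M$-fibred pairs, and let $\alpha:Y\to X$ be an affine homeomorphism. There is a $K$-algebra isomorphism $\Theta:R_X\to S_Y$ with $N\circ\Theta=\alpha(N)$ for all $N\in Y$.
\end{theorem}

\begin{proof}
By a \emph{$\delta$-link} we mean a matricial algebra $B$ with homomorphisms $\phi:B\to R$ and $\psi:B\to S$ such that
\[
\sup_{N\in Y}\sum_j\big|\alpha(N)(\phi(z_j))-N(\psi(z_j))\big|<\delta.
\]
By \eqref{eq:rankformula}, a $\delta$-link satisfies
\begin{equation}\label{eq:link}
\big|\alpha(N)(\phi(b))-N(\psi(b))\big|<\delta,\quad b\in B,\ N\in Y.
\end{equation}

\emph{Claim.} Given a $\delta$-link $(B,\phi,\psi)$, a finite set $F\subseteq R$ and $0<\eta<\delta$, there are an $\eta$-link $(B',\phi',\psi')$ and a homomorphism $\gamma:B\to B'$ such that $F\subseteq_\eta\phi'(B')$ and
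\[
|\phi'\gamma(b)-\phi(b)|_X<\delta,\quad|\psi'\gamma(b)-\psi(b)|_Y<\delta,\quad b\in B.
\]

To see this, let $0<t<\eta$. Lemma~\ref{lem:factor} gives $\phi':B'\to R$ and $\gamma:B\to B'$, with $F\subseteq_t\phi'(B')$ and $\phi'\gamma$ within $t$ of $\phi$. Apply Proposition~\ref{prop:existence} in $S$ to the functions $N\mapsto\alpha(N)(\phi'(z))$, where $z$ runs over the minimal central idempotents of $B'$. This gives $\psi'':B'\to S$ such that $(B',\phi',\psi'')$ is a $t$-link. Using \eqref{eq:link} for this link, we find
\[
\big|N(\psi''\gamma(z_j))-\alpha(N)(\phi(z_j))\big|<2t,\quad N\in Y,\ j=1,\dots,J,
\]
where $z_1,\dots,z_J$ are the minimal central idempotents of $B$. So for small $t$, the homomorphisms $\psi''\gamma$ and $\psi$ satisfy the hypothesis of Proposition~\ref{prop:uniqueness} with constant $\delta$. Take the resulting $w\in S$ and put $\psi':=w\psi''(\cdot)w^{-1}$. Conjugation preserves ranks, so this proves the claim. It holds equally with the roles of $R$ and $S$ exchanged.

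Start with $B_1=K$ and the two unital maps, and apply the claim alternately to $R$ and $S$. We obtain $2^{-n}$-links $(B_n,\phi_n,\psi_n)$ and homomorphisms $\gamma_n:B_n\to B_{n+1}$ such that $\phi_{n+1}\gamma_n$ and $\psi_{n+1}\gamma_n$ are within $2^{-n}$ of $\phi_n$ and $\psi_n$, uniformly on $B_n$. Fix countable bases of $R$ and $S$. We can arrange that each basis element of $R$ is within $2^{-n}$ of $\phi_n(B_n)$ for infinitely many $n$, and likewise for $S$.

Let $E:=\varinjlim(B_n,\gamma_n)$, an algebra which may not be unital. The maps $\phi_n$ and $\psi_n$ converge to homomorphisms $\Phi:E\to R_X$ and $\Psi:E\to S_Y$. On the image of $B_n$ these are within $2^{1-n}$ of $\phi_n$ and $\psi_n$. So the closures of their ranges are linear subspaces containing the chosen bases, and both ranges are dense. By \eqref{eq:link},
\[
\alpha(N)(\Phi(b))=N(\Psi(b)),\quad b\in E,\ N\in Y.
\]
Thus $\Phi(b)\mapsto\Psi(b)$ is a well-defined isometric isomorphism between dense subalgebras. It extends to the required $\Theta$.
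\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The pairs $(A,\PP(A))$ and $(A',\PP(A'))$ are hyperfinite by definition, and are $\M$-fibred by Paragraph~\ref{par:fibres}. So Theorem~\ref{thm:classification} lifts every affine homeomorphism. It also identifies the two completions with the models $\M(\PP(A))$ and $\M(\PP(A'))$. By Lemma~\ref{lem:intrinsic}, the simplices of pseudo-rank functions on these rings are $\PP(A)$ and $\PP(A')$. A ring isomorphism therefore induces an affine homeomorphism between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Conditions (i), (ii) and (iii) are equivalent by Theorem~\ref{thm:structure}. Theorem~\ref{thm:classification}, applied to $R$ and the model in Paragraph~\ref{par:models}, gives (iii)$\Rightarrow$(iv). If (iv) holds, then each finite subset of $R$ is uniformly close to a matricial subalgebra of $R_X$. Approximating its matrix units by elements of $R$ and applying Lemma~\ref{lem:stability} gives (iii).
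\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorC}]
The algebra $R\otimes U=\varinjlim M_{2^k}(R)$ is regular and has countable dimension. Its completion at $N\in\partial_eX$ is the completion of $R_N\otimes U\cong\M\otimes U$. This has $U\otimes U\cong U$ as a dense subalgebra, so the pair $(R\otimes U,X)$ is $\M$-fibred. Any finite subset commutes with a unital copy of $M_{2^l}(K)$, for every $l$. When $l$ is large, this contains a copy of $M_n(K)$ whose unit has rank close to $1$. So the pair is McDuff, and Theorem~\ref{ThmB} applies.
\end{proof}

\section{Countable dimensional boundaries}\label{S6}

\noindent
In this section $(R,X)$ is $\M$-fibred and $Z:=\partial_eX$ is compact. For $n\in\mathbb N$, a finite set $F\subseteq R$ and a linear map $\xi:M_n(K)\to R$, define
\begin{align*}
D_{n,F}(\xi,N):=N(\xi(1)-1)&+\sum_{u,v}N\big(\xi(u)\xi(v)-\xi(uv)\big)\\
&+\sum_u\sum_{a\in F}N([\xi(u),a]),
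\end{align*}
where $u$ and $v$ run over the matrix units. Given a closed set $Y\subseteq Z$ and $\epsilon>0$, say that $(Y,n,F,\epsilon)$ is \emph{solvable} if some $\xi$ has $D_{n,F}(\xi,N)<\epsilon$ for all $N\in Y$.

This is trivially so when $Y$ is empty. It also holds when $Y$ is a point. Indeed, we can approximate $F$ in some $M_{2^k}(K)\subseteq\M$, and use an almost unital copy of $M_n(K)$ in its commutant in $U$.

The next lemma patches local solutions together by passing from one to another a slice at a time. The slices come from a larger matrix algebra, which is needed only near the set where the local solutions meet.

\begin{lemma}\label{lem:reduction}
Suppose $(Y,n,F,\epsilon)$ is not solvable, and let $Z_0\subseteq Z$ be zero dimensional. Then there is a quadruple $(Y',n',F',\epsilon')$ which is not solvable, with $Y'\subseteq Y\setminus Z_0$.
\end{lemma}

\begin{proof}
Every point of $Z$ has arbitrarily small open neighbourhoods whose boundaries miss $Z_0$ \cite[Section 1.2]{En95}. So there are open sets $W_1,\dots,W_k$ covering $Y$, with boundaries missing $Z_0$, and linear maps $\xi_1,\dots,\xi_k$ with $D_{n,F}(\xi_i,N)<\epsilon/4$ for $N\in W_i$. Put
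\[
V_i:=W_i\setminus\textstyle\bigcup_{l<i}\overline{W_l}\quad\text{and}\quad Y':=Y\setminus\bigcup_iV_i.
\]
The $V_i$ are disjoint and open. The closed set $Y'$ lies in $\bigcup_i\partial W_i$, so it misses $Z_0$. Let $F'$ consist of $F$ and all the $\xi_i(u)$.

By \eqref{eq:product}, there is a constant $L$, depending only on $n$ and $|F|$, such that
\begin{equation}\label{eq:Lipschitz}
|D_{n,F}(\xi,N)-D_{n,F}(\xi',N)|\le L\max_uN(\xi(u)-\xi'(u)).
\end{equation}
Fix an integer $m>4L/\epsilon$. We show that $(Y',nm,F',\epsilon')$ is not solvable when $\epsilon'$ is sufficiently small. Below, constants in $O(\epsilon')$ depend only on $n$, $m$ and $|F|$.

Suppose instead that $\zeta:M_n(K)\otimes M_m(K)\to R$ satisfies $D_{nm,F'}(\zeta,N)<\epsilon'$ on $Y'$, and hence on an open set $W\subseteq Z$ containing $Y'$. Put
\[
\xi_0(x):=\zeta(x\otimes1),\qquad p_s:=\zeta(1\otimes e_{ss})\ \ (s<m),\qquad p_m:=1-\textstyle\sum_{s<m}p_s.
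\]
At each $N\in W$, up to errors of rank $O(\epsilon')$, the $p_s$ are orthogonal idempotents of rank $1/m$ which commute with $F$ and with $\xi_i(u)$ for $i=0,\dots,k$. Also $D_{n,F}(\xi_0,N)=O(\epsilon')$ there. These statements follow by comparing $\zeta$ with the homomorphism from Lemma~\ref{lem:stability}.

Choose a continuous $g:Z\to[0,1]$ equal to $0$ on $Y'$ and $1$ outside $W$. For $s=1,\dots,m$ and $i=1,\dots,k$, set
\begin{align*}
C_{s,0}&:=\{N\in Y:g(N)\le(s-1)/m\},\\
C_{s,i}&:=\{N\in Y\cap V_i:g(N)\ge s/m\}.
\end{align*}
The closed set $\{N\in Y:g(N)\ge s/m\}$ is covered by the disjoint open sets $V_i$. So for fixed $s$, the sets $C_{s,0},\dots,C_{s,k}$ are closed and pairwise disjoint. Given $\eta>0$, Lemma~\ref{lem:partitions}(iii) provides $c_{s,i}\in R$ with $N(1-c_{s,i})<\eta$ on $C_{s,i}$, and $N(c_{s,i})<\eta$ on $C_{s,l}$ for $l\ne i$. Define
\[
\xi(x):=\sum_{s=1}^mp_s\sum_{i=0}^kc_{s,i}\,\xi_i(x),\quad x\in M_n(K).
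\]

Suppose first that $N\in Y\setminus W$. Then $N\in V_i$ for a unique $i$, and $N\in C_{s,i}$ for all $s$. Since $\sum_sp_s=1$ exactly, $N(\xi(u)-\xi_i(u))\le m(k+1)\eta$. By \eqref{eq:Lipschitz},
\[
D_{n,F}(\xi,N)\le\epsilon/4+Lm(k+1)\eta.
\]

Now suppose that $N\in Y\cap W$. Let $P$ be the sum of those $p_s$ with $g(N)<s/m$. If $N\in Y'$, then $P=1$ and we put $\xi':=\xi_0$. Otherwise $N\in V_i$ for a unique $i$, and we put $\xi':=P\xi_0+(1-P)\xi_i$. Up to rank $O(\epsilon')$ at $N$, the element $P$ is an idempotent commuting with $F$, $\xi_0(u)$ and $\xi_i(u)$. So in both cases $D_{n,F}(\xi',N)\le\epsilon/4+O(\epsilon')$.

There is at most one $s$ with $(s-1)/m<g(N)<s/m$. For every other $s$, the point $N$ lies in $C_{s,0}$ if $p_s$ occurs in $P$, and in $C_{s,i}$ if it does not. The exceptional $s$ contributes a term of rank at most $N(p_s)$ to $\xi(u)-\xi'(u)$. Therefore
\[
N(\xi(u)-\xi'(u))\le m(k+1)\eta+\tfrac1m+O(\epsilon'),
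\]
and \eqref{eq:Lipschitz} gives $D_{n,F}(\xi,N)\le\epsilon/2+Lm(k+1)\eta+O(\epsilon')$.

For small $\epsilon'$ and $\eta$, it follows that $\xi$ solves $(Y,n,F,\epsilon)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Write $Z=\bigcup_{j\ge1}Z_j$ with each $Z_j$ zero dimensional. Suppose some $(Z,n,F,\epsilon)$ is not solvable. Repeated use of Lemma~\ref{lem:reduction} gives a decreasing sequence of closed sets $Y_j\subseteq Z\setminus Z_j$, each belonging to a quadruple which is not solvable. In particular each $Y_j$ is non-empty, while $\bigcap_jY_j$ is empty. This contradicts compactness.

Thus every $(Z,n,F,\epsilon)$ is solvable. As $D_{n,F}(\xi,\cdot)$ is continuous and affine, its maximum on $X$ is attained on $Z$. Lemma~\ref{lem:stability} now shows that $(R,X)$ is McDuff, and Theorem~\ref{ThmB} gives $R_X\cong\M(X)$.
\end{proof}

\end{document}
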